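\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\SPm}[1]{\#_{#1}\mathsf{P}}
\newcommand{\ParP}{{\oplus}\mathsf{P}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{On the number of linear extensions modulo a fixed integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is $\ParP$-complete to decide whether a poset has an odd
number of linear extensions. More generally, for every fixed $k\ge2$,
counting linear extensions modulo $k$ is $\SPm{k}$-complete, both for posets
of dimension two and for posets of height two.

Interval orders behave like the permanent instead: the problem can be solved
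in polynomial time when $k$ is a power of two, and it is hard for every other
$k$. We also show that the sign-imbalance of an interval order is a Pfaffian.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A \emph{linear extension} of a finite poset $P$ is a word that lists each
element once, with $u$ before $v$ whenever $u<_Pv$. Let $e(P)$ be the number
of such words. If the elements are labelled $1,\dots,n$, each word is a
permutation, and the number of even ones minus the number of odd ones is the
\emph{sign-imbalance} $I(P)$. Clearly $e(P)\equiv I(P)\pmod2$. How hard is it
to find this common parity? More generally, how hard is it to find $e(P)$
modulo a fixed integer?

G.~Brightwell and P.~Winkler \cite{BW} proved in 1991 that computing $e(P)$
exactly is $\SP$-complete. S.~Dittmer and I.~Pak \cite{DP} extended this to
posets of height two, to incidence posets of graphs and, with the help of a
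computer, to posets of dimension two. The reductions from satisfiability in
these papers work modulo primes that grow with the formula, so they do not
apply to any fixed modulus.

This gap matters. The permanent is $\SP$-complete but easy modulo each power
of two \cite{Val}, and similar things happen for posets. The incidence poset
of a graph with an edge always has an even number of linear extensions, since
the first two letters can be exchanged. Such sign-reversing involutions were
studied by F.~Ruskey \cite{Rus}, G.~Stachowiak \cite{Stach} and R.~Stanley
\cite{Stan}. D.~Soukup \cite{Sou} used them to test in polynomial time whether
$I(P)=0$ for a poset of height two, and to show that almost all these posets
have even $e(P)$. He also described the exceptions, in terms of arbitrary
posets with an odd number of linear extensions. Very recently the parity of
$e(P)$ for an interval order was expressed as a determinant
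\cite[Theorem~6.1]{IO}. As far as we know, the complexity of $e(P)\bmod k$ for
general posets has remained open for every fixed $k\ge2$. We determine it for
all $k$.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prel} contains definitions, and
  Section~\ref{sec:known} quotes three theorems that we need.
\item The results are collected in Section~\ref{sec:results}.
\item Section~\ref{sec:main} proves the main theorem, and
  Section~\ref{sec:interval} treats interval orders.
\item Section~\ref{sec:cons} applies the main theorem to height two, to the
  weak order and to sign-imbalance.
\item Section~\ref{sec:future} lists some remaining questions.
\end{itemize}

\section{Preliminaries}\label{sec:prel}
\noindent
We write $[n]=\{1,\dots,n\}$ and $y^{\overline n}=y(y+1)\cdots(y+n-1)$. The
binomial coefficient $\binom yn$ is regarded as a polynomial in $y$. A subset
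of a poset carries the induced order, and $e(\emptyset)=I(\emptyset)=1$.

A poset has \emph{height two} if it has no chain of three elements. It is an
\emph{interval order} if its elements can be represented by closed real
intervals so that $u<v$ exactly when the interval of $u$ lies entirely to the
left of that of $v$. It has \emph{dimension two} if it is the intersection of
two linear orders.

A finite family of points in the plane has dimension two if we let $u<v$ mean
that both coordinates of $u$ are strictly smaller than those of $v$. Indeed,
sort the points once by each coordinate, break ties by the other coordinate in
decreasing order, and list coinciding points in opposite orders in the two
lists.

A function is in $\SP$ if it counts the accepting paths of a nondeterministic
polynomial-time machine. The class $\SPm{k}$ consists of the functions
$f\bmod k$ with $f\in\SP$, and $\ParP$ is the class of problems ``is $f(\xi)$
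odd?''; see \cite{FJ}. Unless we say otherwise, hardness refers to
polynomial-time Turing reductions. Since $e\in\SP$, the function $e\bmod k$
belongs to $\SPm{k}$.

For a formula $\Phi$ in conjunctive normal form, $\#\Phi$ is the number of
satisfying assignments. The \emph{incidence graph} of $\Phi$ has the variables
and the clauses as vertices, and one edge for each occurrence of a variable in
a clause. Clauses are nonempty, and graphs may have parallel edges.

\section{Three known theorems}\label{sec:known}
\noindent
Our reductions start from the following two results. In both of them we have
included the standard count-preserving reduction from $\SP$ to formulas. For
the first, see \cite{Lich} and the counting version in \cite{HMRS}. The second
is from \cite{Val}.

\begin{theo}[Lichtenstein; 1982]\label{th:lich}
Let $f\in\SP$. From an input $\xi$ one can construct in polynomial time a
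formula $\Phi$ with planar incidence graph such that $\#\Phi=f(\xi)$.
\end{theo}

\begin{theo}[Valiant; 1979]\label{th:val}
Let $f\in\SP$. From an input $\xi$ one can construct in polynomial time a
square matrix $M$ with entries in $\{-1,0,1,2,3\}$ and an integer $j\ge0$ such
that $\per M=4^jf(\xi)$.
\end{theo}

The \emph{hafnian} of a symmetric $2\nu\times2\nu$ matrix $M$ is the sum, over
all partitions of $[2\nu]$ into pairs $\{u,v\}$, of the product of the entries
$M_{uv}$. The next result is \cite[Theorem~2.1]{HN}.

\begin{theo}[Hirai and Namba; 2018]\label{th:haf}
Fix $d\ge1$. Let $M$ be a symmetric $2\nu\times2\nu$ matrix over
$\mathbb Z[x]$ with zero diagonal. Then the hafnian of $M$ can be computed
modulo $2^d$ in time polynomial in $\nu$ and the largest degree of an entry.
\end{theo}

\section{Results}\label{sec:results}
\noindent
The main theorem says that, modulo any fixed integer, every counting problem
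in $\SP$ is a count of linear extensions.

\begin{theo}\label{th:main}
Fix an integer $k\ge2$ and a function $f\in\SP$. From an input $\xi$ one can
construct in polynomial time a poset $P$ of dimension two, together with two
linear orders that define it, such that
$$e(P)\equiv f(\xi)\pmod k.$$
Hence computing $e(P)\bmod k$ for posets of dimension two is
$\SPm{k}$-complete, and deciding whether $e(P)$ is odd is $\ParP$-complete,
both under many-one reductions.
\end{theo}

\noindent
In Corollary~\ref{co:height} we deduce completeness for posets of height two.
By the theorem of Valiant and Vazirani \cite{VV}, a polynomial-time algorithm
for $e(P)\bmod k$ on either class, for even one $k\ge2$, would imply
$\mathsf{NP}=\mathsf{RP}$.

For interval orders the answer depends on the modulus.

\begin{theo}\label{th:interval}
Fix $k\ge2$, and consider the problem of computing $e(P)\bmod k$ for interval
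orders $P$.
\begin{enumerate}
\item[(a)] If $k$ is a power of two, the problem can be solved in polynomial
  time.
\item[(b)] If $k$ is odd, the problem is $\SPm{k}$-complete. Consequently, for
  arbitrary $k$ it is $\SPm{p}$-hard for each odd prime $p$ dividing $k$.
\end{enumerate}
\end{theo}

\noindent
The case $k=2$ is due to \cite{IO}. It also follows from an exact formula for
the sign-imbalance.

\begin{theo}\label{th:pf}
Let $P$ be an interval order on $[n]$ with $n$ even. Put $A_{uv}=1$ if
$u<_Pv$, put $A_{uv}=-1$ if $v<_Pu$, and put $A_{uv}=0$ otherwise. Then
$$I(P)=\Pf A.$$
\end{theo}

\noindent
If $n$ is odd, one first adds a greatest element labelled $n+1$, which does
not change $I(P)$.

\section{Proof of the main theorem}\label{sec:main}
\noindent
Our posets consist of one long chain and some extra elements, each of which is
free to move within a window of the chain. The number of linear extensions is
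a polynomial in the lengths of the pieces of the chain, and modulo $k$ we may
take these lengths to be negative. We choose them so that the terms cancel
unless each element with a long window sits at one end of that window.

Prescribing the sizes of blocks modulo a prime goes back to \cite{BW}, and
multiplicities close to a large prime are used in \cite{IO} to produce
permanents. Chains with prescribed residues, and elements that store a bit by
choosing between two positions, appear in \cite{DP}. What makes a fixed
modulus accessible here is Lemma~\ref{lm:slots}, whose cancellations hold over
the integers.

\subsection*{Chains of negative length}
\begin{defi}
A \emph{frame} consists of \emph{cells} $1,\dots,m$ and a finite set $Z$ in
which each element $z$ has a \emph{window} of cells $a(z),\dots,b(z)$, where
$a(z)\le b(z)$. There are two kinds of frames.
\begin{itemize}
\item In a \emph{plain} frame, $z<z'$ means that $b(z)<a(z')$.
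\item In a \emph{two-sided} frame, each element is assigned to one of two
  sides. Here $z<z'$ means that either $b(z)<a(z')$, or $z$ and $z'$ are on
  the same side and satisfy $a(z)<a(z')$ and $b(z)<b(z')$.
\end{itemize}
\end{defi}

Give the cells positive integer \emph{lengths} $\ell=(\ell_1,\dots,\ell_m)$,
and put $L_i=\ell_1+\dots+\ell_i$. Let $P(\ell)$ consist of $Z$ and a chain
$c_1<\dots<c_{L_m-1}$, with
$$c_j<z\iff j\le L_{a(z)-1},\qquad z<c_j\iff j\ge L_{b(z)}.$$

\begin{lemma}\label{lm:geom}
If the frame is plain, $P(\ell)$ is an interval order. If the frame is
two-sided, $P(\ell)$ is a poset of dimension two.
\end{lemma}
\begin{proof}
Put $\alpha(z)=L_{a(z)-1}+\frac13$ and $\beta(z)=L_{b(z)}-\frac13$. Then
$\alpha(z)<\beta(z)$, and $\beta(z)<\alpha(z')$ is equivalent to $b(z)<a(z')$.
In the plain case, represent $c_j$ by $[j,j]$ and $z$ by
$[\alpha(z),\beta(z)]$.

In the two-sided case, represent $c_j$ by the point $(j,j)$. Represent $z$ by
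$(\alpha(z),\beta(z))$ if it is on the first side and by
$(\beta(z),\alpha(z))$ if it is on the second. For elements on opposite sides,
the point of $z$ is strictly smaller than that of $z'$ exactly when
$\beta(z)<\alpha(z')$. For elements on the same side, this happens exactly
when $a(z)<a(z')$ and $b(z)<b(z')$. The relations with the chain are
$j<\alpha(z)$ and $\beta(z)<j$, as required.
\end{proof}

The chain has $L_m$ gaps, counting the two at its ends. We think of cell $i$
as a run of $\ell_i$ consecutive gaps, so that $z$ may be inserted precisely
into the cells of its window. The number of ways to insert a poset $Q$ into
$y$ consecutive gaps is
$$w(y,Q)=e(Q)\binom{y+|Q|-1}{|Q|}.$$
Therefore $e(P(\ell))$ equals
\begin{equation}\label{eq:E}
E(\ell):=\sum_\varphi\,\prod_{i=1}^m w\bigl(\ell_i,\varphi^{-1}(i)\bigr),
\end{equation}
where $\varphi$ ranges over the weakly order-preserving maps $Z\to[m]$ that
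send each element into its window.

The right-hand side is a polynomial in $\ell$. So it is defined for all
integer lengths, and any formula for such a sum that is proved by counting
with positive lengths remains true for negative ones. Two special values will
be important:
\begin{equation}\label{eq:w}
w(0,Q)=0\ \text{ if }Q\ne\emptyset,\qquad
w(-1,Q)=\begin{cases}-1&\text{if }|Q|=1,\\0&\text{if }|Q|\ge2.\end{cases}
\end{equation}

\begin{lemma}\label{lm:period}
Let $N=|Z|\ge1$ and $K=k\prod_{p\mid k}p^{\lfloor\log_pN\rfloor}$, where $p$
runs over primes. If $\ell$ and $\ell'$ are integer vectors with
$\ell\equiv\ell'\pmod K$, then $E(\ell)\equiv E(\ell')\pmod k$.
\end{lemma}
\begin{proof}
For $1\le j\le N$ the number $\binom Kj=\frac Kj\binom{K-1}{j-1}$ is divisible
by $k$. Hence $(1-x)^K=1$ in the ring $\mathbb Z[x]/(k,x^{N+1})$. Now
$\binom{y+j-1}j$ is the coefficient of $x^j$ in $(1-x)^{-y}$. For $j\le N$ its
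residue modulo $k$ thus depends only on $y\bmod K$, and \eqref{eq:E} gives the
claim.
\end{proof}

For fixed $k$, the number $K$ is bounded by a polynomial in $N$. Replacing
each length by its representative in $[K]$, we can therefore realise any value
$E(\ell)$ modulo $k$ by a poset with at most $mK+N$ elements.

\subsection*{Schedules}
\begin{defi}
A \emph{job system} has \emph{slots}, numbered $1,2,\dots$, and \emph{jobs}.
Each slot $q$ is either a \emph{source} or a \emph{sink}, and has a
\emph{capacity} $r_q\in\{1,2\}$. Each job $z$ has a source $s(z)$ and a sink
$t(z)>s(z)$.

In a \emph{two-sided} system all capacities are $1$ and each job is assigned
to one of two sides. We say that $z$ \emph{precedes} $z'$ if they are on the
same side, $s(z)<s(z')$ and $t(z)<t(z')$. In a \emph{plain} system no job
precedes another.

A \emph{schedule} sends each job $z$ to a slot $\psi(z)\in\{s(z),t(z)\}$, so
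that each slot $q$ receives exactly $r_q$ jobs and $\psi(z)\le\psi(z')$
whenever $z$ precedes $z'$.
\end{defi}

\begin{lemma}\label{lm:slots}
Fix $k\ge2$. From a job system one can construct in polynomial time a poset
$P$ with
$$e(P)\equiv(\text{number of schedules})\cdot\prod_q(-1)^{r_q}(r_q!)^2\pmod k.$$
The poset is an interval order if the system is plain, and it has dimension
two if the system is two-sided.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lm:geom} and~\ref{lm:period}, it suffices to build a frame of
the same kind as the system, with integer lengths, for which $E(\ell)$ equals
the right-hand side.

Replace each slot, of capacity $r$ say, by cells $\Gamma_0,\dots,\Gamma_{r+1}$
with lengths
$$-1,\ 1,\ -2\quad\text{if }r=1,\qquad\qquad-2,\ 2,\ -2,\ -2\quad\text{if }r=2.$$
Thus $\Gamma_0$ has length $-r$, and for $i\ge1$ the cells
$\Gamma_0,\dots,\Gamma_i$ have total length $-2(i-1)$. In a sink these cells
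are placed from left to right, and in a source from right to left.

The set $Z$ consists of the jobs and some \emph{helpers}. The window of a job
runs from the cell $\Gamma_0$ of its source to the cell $\Gamma_0$ of its
sink. It contains no other cells of these two slots, and it contains all cells
of the slots between them. A slot of capacity $r$ has helpers $h_1,\dots,h_r$,
where the window of $h_i$ consists of $\Gamma_0,\dots,\Gamma_i$. In the
two-sided case the jobs keep their sides and the helpers go on the first side.

Call a job $z$ an \emph{own job} of the slots $s(z)$ and $t(z)$, and say that
it \emph{passes} the slots strictly between them. A helper is incomparable
with every job that passes its slot, since their windows are nested. In the
two-sided case a helper $h$ may be comparable with an own job $z$ of its slot.
Then $h<z$ if the slot is a source, and $z<h$ if it is a sink.

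Group the terms of \eqref{eq:E} according to the slot $\psi(z)$ in which each
job $z$ is placed. Here $s(z)\le\psi(z)\le t(z)$, and $\psi(z)\le\psi(z')$
whenever $z$ precedes $z'$. Once such a map $\psi$ is fixed, all relations
between elements in different slots hold automatically. The contribution of
$\psi$ is therefore a product $\prod_qF_q$ with one factor for each slot.

Fix a slot $q$ of capacity $r$. Among the jobs that $\psi$ sends to $q$, let
$S$ be the set of own jobs and $R$ the set of passing jobs. The factor $F_q$
counts the order-respecting ways to insert $S$ into $\Gamma_0$, the helpers
into their windows, and $R$ anywhere in the slot. We claim that
\begin{equation}\label{eq:F}
F_q=\begin{cases}(-1)^r(r!)^2&\text{if $|S|=r$ and $R=\emptyset$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
This will prove the lemma, because the maps $\psi$ that survive are exactly
the schedules.

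\emph{The plain case.} All the windows in question contain $\Gamma_0$, so the
elements are pairwise incomparable. Insert first $S$, then $h_1,\dots,h_r$,
and then $R$. Each element lands within the range of every later one, and so
creates one more position for it. With $\sigma=|S|$, the helper $h_i$ has
$-2(i-1)+\sigma+(i-1)$ positions, and the first element of $R$ has
$-2r+\sigma+r$. Hence
$$F_q=(-r)^{\overline\sigma}\cdot\sigma(\sigma-1)\cdots(\sigma-r+1)\cdot
(\sigma-r)^{\overline{|R|}}.$$
The first factor vanishes if $\sigma>r$, and the middle one if $\sigma<r$. If
$\sigma=r$, the last one vanishes unless $R=\emptyset$. This gives
\eqref{eq:F}.

\emph{The two-sided case.} Now $r=1$. Write $h$ for the helper and
$(y_0,y_1,y_2)=(-1,1,-2)$ for the three lengths. If $S=\emptyset$, insert $h$
and then $R$. Since $h$ is incomparable with all of $R$, we get
$$F_q=(y_0+y_1)\,w(y_0+y_1+y_2+1,R)=0.$$

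Suppose that $S\ne\emptyset$. By \eqref{eq:w}, a term of $F_q$ vanishes unless
$\Gamma_0$ contains exactly one element. So we need $S=\{z\}$, with $h$ in
$\Gamma_1$ and $R$ in $\Gamma_1\cup\Gamma_2$. Then $z$ is the last element
placed in the slot if the slot is a source, and the first if it is a sink. A
relation between $h$ and $z$ is therefore respected. If this position of $z$
violates a relation with an element of $R$, then $R\ne\emptyset$ and $F_q=0$.
Otherwise, inserting $h$ and then $R$ gives
$$F_q=y_0\,y_1\,w(y_1+y_2+1,R)=-w(0,R).$$
By \eqref{eq:w} this is $-1$ if $R=\emptyset$ and $0$ otherwise, which proves
\eqref{eq:F}.
\end{proof}

\subsection*{From formulas to schedules}
A \emph{$2$-formula} is a conjunction of clauses, each consisting of two
literals in distinct variables. Its \emph{graph} has a vertex for each
variable and an edge for each clause.

\begin{lemma}\label{lm:twosat}
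Fix $k\ge2$. From a formula $\Phi$ with planar incidence graph one can
construct in polynomial time a $2$-formula $\Psi$ such that
$\#\Psi\equiv\#\Phi\pmod k$, and such that the graph of $\Psi$ is planar,
connected and has an edge.
\end{lemma}
\begin{proof}
Draw the components of the incidence graph side by side, and choose variables
$v_1,v_2,\dots$ on the outer face, one from each component. Add the clause
$\neg v_1\vee v_1\vee v_2\vee\cdots$, which is always true. The incidence
graph is now connected and still planar.

Next replace each clause $C$ by new variables $u_{C,1},\dots,u_{C,k-1}$ and
the implications
$$u_{C,1}\to\neg\lambda\quad(\lambda\text{ a literal of }C),\qquad
u_{C,i+1}\to u_{C,i}\quad(1\le i\le k-2).$$
The graph of the resulting $2$-formula $\Psi$ is the incidence graph with a
path attached at each clause vertex.

Fix the values of the old variables. If they satisfy $C$, all $u_{C,i}$ must
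be false. If they do not, the true $u_{C,i}$ may form any initial segment,
which gives $k$ choices. So a satisfying assignment of $\Phi$ extends in
exactly one way, while for any other assignment the number of extensions is
divisible by $k$.
\end{proof}

\begin{lemma}\label{lm:curves}
Let $\Psi$ be a $2$-formula whose graph is planar, connected and has an edge.
One can construct in polynomial time a two-sided job system with an even
number of slots and exactly $\#\Psi$ schedules.
\end{lemma}
\begin{proof}
\emph{Step 1: variables become closed curves.} Draw the graph in the plane.
For each variable $v$, let $\gamma_v$ be the boundary of a thin neighbourhood
of the star formed by $v$ and the nearer halves of its edges. At the midpoint
of each edge $uv$, let the tips of the two neighbourhoods overlap slightly, so
that $\gamma_u$ and $\gamma_v$ cross transversally at two points. The curves
have no other intersections.

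Identify the two truth values of $v$ with the two orientations of $\gamma_v$.
Each crossing $X$ belongs to a clause, and this clause excludes exactly one
pair of orientations of the two curves. Of the four branches at $X$,
\emph{mark} the two that point away from $X$ under the excluded orientations.
They lie on different curves, so they are adjacent in the cyclic order around
$X$. Then $\#\Psi$ is the number of ways to orient the curves so that
\begin{equation}\label{eq:cond}
\text{at no crossing do both marked branches point outwards.}
\end{equation}

\emph{Step 2: a time axis.} Surround the crossings by small disjoint discs.
The circle around $X$ meets the curves in four points. Name them
$X_1,X_2,X_3,X_4$ in cyclic order, with $X_2$ and $X_3$ on the marked
branches. Inside the disc, the curves form the two chords $X_1X_3$ and
$X_2X_4$.

The complement of the discs is connected, and the curves cut it into regions.
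Choose a point in each region, and draw a spanning tree on these points in
which every edge avoids the discs and crosses one piece of one curve. For each
crossing $X$, add to the tree a twig that stays in one region and ends on the
circle between $X_4$ and $X_1$. Thicken the tree slightly. Together with the
small discs it forms a topological disc, whose boundary is a simple closed
curve $\Sigma$.

Call the points where $\Sigma$ crosses the curves $\gamma_v$ \emph{contacts}.
Number them $1,\dots,g$ along $\Sigma$, starting beside a twig. For each
crossing $X$, the contacts $X_1,X_2,X_3,X_4$ are then consecutive, in
increasing or decreasing order. The whole picture is a plane graph of size
linear in the size of $\Psi$, and its combinatorial description can be
computed in polynomial time from a planar embedding of the graph of $\Psi$.

Every curve $\gamma_v$ has at least two contacts, and they cut it into
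\emph{arcs}. Each arc lies on one side of $\Sigma$, and each contact is an end
of one arc on each side. Say that two arcs on the same side \emph{interlace}
if their ends $i<j$ and $i'<j'$ satisfy $i<i'<j<j'$. By the Jordan curve
theorem, interlacing arcs must cross. Hence the interlacing pairs are exactly
the pairs of chords $X_1X_3$, $X_2X_4$.

\emph{Step 3: the jobs.} For each contact $i$, create a source $2i-1$, a sink
$2i$, and a job from $2i-1$ to $2i$ on the first side, called the \emph{link}
of $i$. For each arc with ends $i<j$, create a job from $2i-1$ to $2j$, whose
side is the side of $\Sigma$ on which the arc lies.

Sending the job of an arc to its source or sink amounts to directing the arc
towards the corresponding contact. The link of $i$ occupies one of the slots
$2i-1$ and $2i$. So the capacities can be met if and only if exactly one arc
is directed towards each contact, and then the position of each link is
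forced. These choices of directions are precisely the orientations of the
curves $\gamma_v$.

It remains to examine the precedences. If $z$ precedes $z'$, the condition
$\psi(z)\le\psi(z')$ can fail only when $s(z)<s(z')<t(z)<t(z')$. In that case
neither job is a link, and the two arcs interlace. Conversely, interlacing
arcs with ends $i<i'<j<j'$ give such a pair of jobs. For them the condition
fails exactly when the arcs are directed towards $j$ and $i'$, the two middle
contacts. At a crossing $X$ the middle contacts are $X_2$ and $X_3$. Thus the
precedence conditions are equivalent to \eqref{eq:cond}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:lich}, Lemma~\ref{lm:twosat} and Lemma~\ref{lm:curves}
in turn. We obtain a two-sided job system whose number of schedules is
congruent to $f(\xi)$ modulo $k$. It has an even number of slots, all of
capacity one, so the product in Lemma~\ref{lm:slots} equals $1$. That lemma
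supplies $P$, and the points in the proof of Lemma~\ref{lm:geom} supply the
two linear orders.
\end{proof}

\noindent
\textbf{Remark.} If $k=p$ is prime, then $K\le pN$ in Lemma~\ref{lm:period},
and the construction is polynomial in $p$ as well as in the size of $\xi$. By
the Chinese remainder theorem we recover, without computer calculations, the
theorem of \cite{DP} that exact counting is $\SP$-complete in dimension two.

\section{Proofs of Theorems~\ref{th:interval} and~\ref{th:pf}}
\label{sec:interval}
\noindent
We begin with an elementary formula, for which we claim no novelty.

\begin{lemma}\label{lm:blocks}
If $P$ is an interval order, then
$$e(P)=\sum_\pi\prod_{B\in\pi}(|B|-1)!,$$
where $\pi$ ranges over the partitions of $P$ into nonempty antichains.
\end{lemma}
\begin{proof}
Let $v$ be an element whose interval has the smallest right endpoint. Then $v$
is minimal. The interval of every element incomparable with $v$ contains that
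endpoint, so these elements are minimal too, and they form an antichain $U$. A
linear extension therefore consists of a subset $T\subseteq U$ in any order,
then $v$, and then a linear extension of what remains:
$$e(P)=\sum_{T\subseteq U}|T|!\;e\bigl(P\setminus(T\cup\{v\})\bigr).$$
The antichains containing $v$ are exactly the sets $T\cup\{v\}$, so the sum in
the lemma obeys the same recursion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:interval}]
(a) Let $k=2^d$ and $n=|P|$. Call a block $B$ in Lemma~\ref{lm:blocks}
\emph{large} if $|B|\ge3$. For a large block, the exponent of $2$ in
$(|B|-1)!$ is at least $\lfloor(|B|-1)/2\rfloor\ge|B|/4$. Modulo $2^d$ we may
therefore discard all partitions whose large blocks cover $4d$ or more
elements. This leaves $n^{O(d)}$ possible families of large blocks, and we go
through all of them.

For each family, the ways to complete the partition with blocks of sizes one
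and two are the matchings in the incomparability graph $G$ of the uncovered
elements. These small blocks have weight $1$. So it suffices to count the
matchings of a graph $G$ modulo $2^d$.

After adding an isolated vertex if necessary, $G$ has $2\nu$ vertices. Let
$m_j$ be its number of matchings with $j$ edges. Form the symmetric matrix
with zero diagonal whose other entries are $1+x$ at the edges of $G$ and $1$
elsewhere. Its hafnian is
$$\sum_{j=0}^\nu m_j\,(2\nu-2j-1)!!\;x^j,$$
where $(-1)!!=1$. Theorem~\ref{th:haf} computes this polynomial modulo $2^d$.
The double factorials are odd, so we obtain every $m_j$ modulo $2^d$.

(b) Let $k$ be odd and $f\in\SP$, and take the matrix $M$ of
Theorem~\ref{th:val}. Replace each entry by its representative modulo $k$ in
$\{2,\dots,k+1\}$. The new permanent counts the perfect matchings of a
bipartite multigraph on row and column vertices, in which all degrees are at
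least two.

Suppose that a row vertex $\rho$ has degree greater than three. Move two of
its edges to a new row vertex $\rho'$, and join a new column vertex to $\rho$
and $\rho'$. This preserves the number of perfect matchings, lowers the degree
of $\rho$ by one, and gives $\rho'$ degree three. By repeating the operation
we make every row degree equal to two or three.

Now form a plain job system. The columns are sources of capacity one. They are
followed by the rows, where a row of degree $\delta$ is a sink of capacity
$\delta-1$. The edges are the jobs. An assignment of jobs to their ends is a
schedule exactly when the jobs sent to their sources form a perfect matching.
So Lemma~\ref{lm:slots} gives an interval order $P$ with
$$e(P)\equiv\pm4^{i}f(\xi)\pmod k,$$
where the sign and the exponent $i$ are known. Since $4$ is invertible modulo
$k$, this determines $f(\xi)\bmod k$.
\end{proof}

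\begin{proof}[Proof of Theorem~\ref{th:pf}]
We use induction on $n$, the case $n=0$ being trivial. Relabelling by a
permutation multiplies both sides by its sign. So we may assume that the right
endpoints of the intervals weakly increase with the labels. Then the
nonminimal elements of $P$ are those above $1$, and the nonminimal elements of
$P\setminus\{1\}$ are those above $2$. Hence the set of elements above $1$ is
the disjoint union of
$$U=\{v:\text{$1$ is the only element below $v$}\}\quad\text{and}\quad
V=\{v:2<_Pv\}.$$

Exchanging the first two letters of a linear extension, when they are
incomparable, is a sign-reversing involution. The remaining linear extensions
begin with $1,v$ for some $v\in U$, and these two letters take part in $v-2$
inversions. Let $A^{(v)}$ be $A$ without the rows and columns $1$ and $v$. By
induction,
$$I(P)=\sum_{v\in U}(-1)^v\Pf A^{(v)}.$$

Expanding $\Pf A$ along the first row gives the same sum taken over $U\cup V$.
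The part over $V$ is the expansion of the Pfaffian of the skew-symmetric
matrix obtained from $A$ by replacing $A_{1v}$ with $A_{2v}$ for all $v\ge2$.
That matrix has two equal rows, so this part is zero.
\end{proof}

\section{Consequences of Theorem~\ref{th:main}}\label{sec:cons}
\noindent
The posets built in Section~\ref{sec:main} are very tall, but modulo a prime
they can be flattened. The construction below is a variant of one in
\cite{DP}. For $p=2$ it appears in \cite{Stach} and \cite{Sou}.

\begin{coro}\label{co:height}
For every fixed $k\ge2$, computing $e(P)\bmod k$ for posets of height two is
$\SPm{k}$-complete. If $k$ is prime, this holds under many-one reductions.
\end{coro}
\begin{proof}
Let $p$ be a prime and $P$ a poset with $n$ elements. Define a poset
$\widehat P$ of height two with elements $v_1,\dots,v_{p-1},v^*$ for each
$v\in P$, and with $u_i<v^*$ whenever $u\le_Pv$. Cutting each linear extension
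after $p$ letters gives
$$e(\widehat P)=\sum_Je(J)\,e(\widehat P\setminus J),$$
where $J$ ranges over the order ideals of size $p$.

If $J$ has no starred element, it is an antichain and $e(J)=p!\equiv0\pmod p$.
If $J$ contains $v^*$, its size forces $v$ to be minimal in $P$ and
$J=\{v_1,\dots,v_{p-1},v^*\}$. Then $e(J)=(p-1)!\equiv-1$, and
$\widehat P\setminus J$ is the poset associated with $P\setminus\{v\}$.
Induction yields
$$e(\widehat P)\equiv(-1)^ne(P)\pmod p.$$
We can make $n$ even by adding a greatest element to $P$. The prime case now
follows from Theorem~\ref{th:main}.

For general $k$ we use a standard argument; compare \cite{BG}. Let $f\in\SP$,
and let $p$ be a prime dividing $k$. For fixed $i$, the function
$\binom f{p^i}$ is in $\SP$, since it counts sets of $p^i$ accepting paths. By
Lucas' theorem its residue modulo $p$ is the digit of $p^i$ in the base $p$
expansion of $f$. A bounded number of posets of height two therefore
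determines $f(\xi)$ modulo each prime power dividing $k$, and hence modulo
$k$.
\end{proof}

\begin{coro}
For every fixed $k\ge2$, it is $\SPm{k}$-complete to compute, modulo $k$, the
size of the interval below a given permutation in the weak Bruhat order.
\end{coro}
\begin{proof}
Label the poset of Theorem~\ref{th:main} along the first of its two linear
orders, and let $\tau$ be the second one, read as a permutation. A permutation
is a linear extension exactly when each pair of values that it inverts is also
inverted by $\tau$. These permutations form the interval below $\tau$; see
\cite{BjW}.
\end{proof}

The last corollary should be compared with Theorem~\ref{th:pf}.

\begin{coro}
For every fixed $k\ge2$, computing $I(P)\bmod k$ for labelled posets of
dimension two is $\SPm{k}$-hard.
\end{coro}
\begin{proof}
Let $P$ be a poset of dimension two on $[n]$. In both linear orders replace
each $v$ by the two letters $2v-1,2v$, and call the new poset $P'$. Exchanging
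the first two letters cancels all linear extensions of $P'$ except those that
begin with $2v-1,2v$ for a minimal $v\in P$. Together these two letters take
part in an even number of inversions. By induction $I(P')=e(P)$, and
Theorem~\ref{th:main} applies.
\end{proof}

\section{Further questions}\label{sec:future}
\noindent
For composite $k$, the proof of Corollary~\ref{co:height} uses several posets.
Can one construct from $P$, in polynomial time, a single poset $P'$ of height
two with $e(P')\equiv e(P)\pmod k$?

Our reduction in Theorem~\ref{th:interval}(b) depends on windows that are
nested inside one another. We do not know whether hardness modulo each odd
prime persists when all intervals have the same length.

Finally, incidence posets of graphs are trivial modulo $2$, although exact
counting is $\SP$-complete for them. It would be interesting to know which
fixed moduli, if any, are hard for this class.

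\end{document}
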